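\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lend}{\triangleright}
\newcommand{\rend}{\triangleleft}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Count}{\mathsf{Countdown}}

\title{Tight bounds on the conciseness of unary 1-limited automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the state cost of simulating $1$-limited automata (1-LAs) and two-way automata with common guess (2DFA+cgs and 2NFA+cgs). Guillon, Prigioniero, and Taheri proved that turning an $n$-state unary machine of any of these kinds into a one-way deterministic automaton may require $2^{2^{\Omega(n)}}$ states.

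We prove that the worst-case cost for unary 1-LAs is $2^{2^{(1/8+o(1))n^2}}$. For unary 2DFA+cgs and 2NFA+cgs with $2^{o(n)}$ annotation symbols, it is $2^{2^{(1/2+o(1))n}}$ and $2^{3^{(1/2+o(1))n}}$, respectively. The lower bounds are attained by machines that write only two symbols. We also obtain matching upper and lower bounds when the target is a nondeterministic finite automaton or a deterministic 1-LA. Finally, over any input alphabet, we show that every $n$-state 1-LA has an equivalent deterministic 1-LA with $2^{O(n^4)}$ states. A single exponential therefore suffices for determinization, which answers a question of Pighizzini.
\end{abstract}

\section{Introduction}

Machines that recognize the same languages may differ greatly in size, and nondeterminism is one of the main reasons. The classical example is the question of Sakoda and Sipser~\cite{SS78} on the cost of simulating one-way and two-way nondeterministic finite automata (1NFAs and 2NFAs) by two-way deterministic ones (2DFAs). An exponential lower bound, over growing alphabets, was announced in a recent preprint~\cite{OAI26}.

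A \emph{$1$-limited automaton} (1-LA) is a 2NFA that overwrites each tape cell on its first visit and never changes it again. These machines recognize only regular languages~\cite{WW86}. Pighizzini and Pisoni~\cite{PP14} simulated $n$-state 1-LAs by 1NFAs with $n2^{n^2}$ states, hence by one-way deterministic automata (1DFAs) with $2^{n2^{n^2}}$ states, and showed that two exponentials are needed. Pighizzini's survey~\cite{Pig19} asks for the cost of this simulation on unary inputs (Problem~1, see also~\cite{PP19}). It also asks for the cost of turning 1-LAs and 2NFAs into deterministic 1-LAs, or D1-LAs (Problems~2 and~4).

Guillon, Prigioniero, and Taheri~\cite{GPT25a} proved that the unary cost is doubly exponential. Their witness is a 2DFA \emph{with common guess} (2DFA+cg), a restricted 1-LA that first annotates the whole input nondeterministically and then runs a 2DFA on the result. It has $O(n)$ states and four annotation symbols, and every equivalent 1DFA has more than $2^{n2^n}$ states. For an $n$-state source, this leaves the cost between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n^2)}}$. They derived lower bounds $2^{\Omega(n)}$ for simulation by 2NFAs and D1-LAs and for complementation. They later gave a $2^{O(n^2)}$ upper bound for complementation~\cite{GPT25b}. Both papers leave open whether determinizing a 1-LA costs one exponential or two.

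\paragraph{Our results.}
We determine the unary costs, including the leading constant in the topmost exponent (Table~\ref{tbl}). The main result is that simulating unary $n$-state 1-LAs by 1DFAs costs
\[
  2^{2^{(1/8+o(1))n^2}}
\]
states (Theorem~\ref{thm:main}). The upper bound holds for all work alphabets, while the lower bound needs only two symbols besides the input letter. For common guess the topmost exponent is linear, and we find its slope (Theorem~\ref{thm:cg}). In particular, unary 1-LAs are more concise than any witness based on common guess can show.

We then prove that 2NFAs are simulated by D1-LAs at quasi-polynomial cost. Hence 1-LAs over any alphabet are determinized at single exponential cost (Theorem~\ref{thm:det}). For unary inputs we get the precise exponent (Theorem~\ref{thm:unarydet}). Complementing 1-LAs costs $2^{\Theta(n^2)}$ states (Theorem~\ref{thm:compl}).

\begin{table}[t]
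\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}
\hline
source $\backslash$ target & 1DFA & 1NFA or 2NFA & D1-LA\\ \hline
2DFA+cg & $2^{2^{(1/2+o(1))n}}$ & $2^{(1+o(1))n}$ & $2^{(1/2+o(1))n}$\\ \hline
2NFA+cg & $2^{3^{(1/2+o(1))n}}$ & $3^{(1+o(1))n}$ & $3^{(1/2+o(1))n}$\\ \hline
1-LA & $2^{2^{(1/8+o(1))n^2}}$ & $2^{(1/4+o(1))n^2}$ & $2^{(1/8+o(1))n^2}$\\ \hline\hline
lower bounds of~\cite{GPT25a} & $2^{2^{\Omega(n)}}$ & $2^{\Omega(n)}$ & $2^{\Omega(n)}$\\ \hline
\end{tabular}
\caption{Worst-case number of states for simulating a unary $n$-state source. Each entry in the first three rows is both an upper and a lower bound. In the first two rows, the number of annotation symbols is at least $2$ and at most $2^{o(n)}$.}
\label{tbl}
\end{table}

Our witness languages are rescaled versions of those of~\cite{GPT25a}, and we bound their complexity as that paper does. The new part is the construction of much smaller machines for them. The upper bounds refine~\cite{PP14} and a simulation of Geffert and Okhotin~\cite{GO13}. Other borrowed ideas are credited where they are used.

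Two gaps remain. Over general input alphabets, we only place the cost of determinization between $2^{\Omega(n^2)}$ and $2^{O(n^4)}$. Raising this lower bound to $2^{\omega(n^2)}$ would separate $\mathsf{L}$ from $\mathsf{NL}$. For common guess with exponentially many annotation symbols, the topmost exponent is still linear by~\cite{Kap05}, but we do not determine its slope.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the models and lists the results we quote. Section~\ref{sec:count} introduces the witness languages and the annotations that certify membership in them. Sections~\ref{sec:cg} and~\ref{sec:la} treat common guess and 1-LAs, respectively. Section~\ref{sec:det} is about determinization, and Section~\ref{sec:compl} about complementation.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $[r]=\{1,\dots,r\}$. A \emph{preorder} is a reflexive and transitive relation. The product $PR$ of two relations applies $P$ first.

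A 2NFA with state set $Q$ works on a tape $\lend w\rend$ whose cells are numbered from $0$ to $|w|+1$. It starts on cell $1$ in state $q_0$, moves one cell left or right at each step, and never passes an endmarker. It accepts if it can reach $\rend$ in a final state. It is a 2DFA if at most one move is ever available. 1NFAs and 1DFAs are as usual, and 1DFAs are complete.

\begin{definition}
A \emph{1-LA} with input alphabet $\Sigma$ has a work alphabet $\Sigma\cup\Gamma$, with $\Gamma$ disjoint from $\Sigma$. It moves and accepts like a 2NFA, except that each move from a cell holding a symbol of $\Sigma$ replaces it with a symbol of $\Gamma$. No other symbol is ever changed. It is a \emph{D1-LA} if at most one move is ever available.
\end{definition}

A cell that still holds an input symbol is \emph{fresh}. In our constructions, a 1-LA steps left after each writing move. It can then compute for as long as it needs before walking right to the next fresh cell.

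For a tape that is no longer modified, the \emph{configuration graph} has a vertex $(q,j)$ for each state $q$ and cell $j$, and an edge for each possible move. Its \emph{layer} $j$ is $Q\times\{j\}$. Edges only join adjacent layers.

\paragraph{Common guess.}
We need this model only for the input alphabet $\{a\}$.

\begin{definition}
A unary \emph{2NFA+cg} (resp.\ \emph{2DFA+cg}) is a 2NFA (resp.\ 2DFA) $\A$ over an \emph{annotation alphabet} $\Gamma$. It accepts $a^\ell$ if $\A$ accepts some word of length $\ell$.
\end{definition}

\paragraph{Cost of simulations.}
The \emph{cost} of a simulation is the maximum, over all sources with at most $n$ states, of the least number of states of an equivalent target. We use the following results.

\begin{fact}[\cite{PP14}]\label{f:pp}
Every $s$-state 1-LA has an equivalent 1NFA with at most $s2^{s^2}$ states. Every $s$-state D1-LA has an equivalent 1DFA with $2^{O(s\log s)}$ states.
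\end{fact}

\begin{fact}[\cite{Chr86,MP01}]\label{f:chr}
Every unary $s$-state 1NFA or 2NFA has an equivalent 1DFA with $2^{O(\sqrt{s\log s})}$ states.
\end{fact}

\begin{fact}[\cite{KR70}]\label{f:kr}
The number of preorders (equivalently, topologies) on $n$ points is $2^{(1/4+o(1))n^2}$.
\end{fact}

\begin{fact}[{\cite[Theorem~1]{AB18}, for demand pairs $S\times S$}]\label{f:ab}
Let $G$ be a directed graph with $\nu$ vertices and let $S$ be a set of vertices. Some subgraph with $O(\nu+\sqrt{\nu|S|^3})$ edges has the same reachability relation on $S$ as $G$.
\end{fact}

\section{Countdown sequences}\label{sec:count}

All our lower bounds are witnessed by languages of the form
\[
  \M_{B,K}=\{a^{Bkd}\mid k\ge1,\ 2\le d\le K\}.
\]
A machine certifies membership by writing successive values of a counter that runs from $d$ down to $1$, over and over. We arrange these values so that the only non-local check is an equality test at a fixed distance.

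Fix $b\ge2$. A \emph{digit} is an element of $\Lambda=\{0,\dots,b-1\}^2$. A sequence of digits spells a pair of numbers in base $b$, least significant position first. An \emph{item} is a triple $(u,v,f)\in(\Lambda\cup\{\bot\})\times\Lambda\times\{0,1\}$. A \emph{block} is a sequence of items in which $f=1$ holds in the last item and in no other.

Consider a concatenation of $t\ge1$ blocks in which $u=\bot$ holds exactly in the items of the first block. Let $(d_j,c_j)$ be the pair spelled by the $v$-components of block $j$. For $j>1$, let $(d'_j,c'_j)$ be the pair spelled by its $u$-components. The word belongs to $\Step_b$ if $c_1=d_1\ge2$, $c_t=1$, and, for every $j>1$,
\[
  d_j=d_j',\qquad
  c_j=\begin{cases}c'_j-1&\text{if }c'_j>1,\\ d_j&\text{otherwise.}\end{cases}
\]
Each condition relates numbers written in parallel in one block. Hence $\Step_b$ is regular.

\begin{definition}
For $m\ge2$, the language $\Count_{b,m}$ consists of the words $(u_1,v_1,f_1)\cdots(u_\ell,v_\ell,f_\ell)$ of $\Step_b$ that satisfy:
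\begin{itemize}
\item the \emph{ruler condition}: $f_i=1$ if and only if $m$ divides $i$;
\item the \emph{delay condition}: $u_i=v_{i-m}$ for every $i>m$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:lengths}
The lengths of the words of $\Count_{b,m}$ are the numbers $mkd$ with $k\ge1$ and $2\le d\le b^m-1$.
\end{lemma}
\begin{proof}
The two conditions say that all blocks have length $m$ and that $(d'_j,c'_j)=(d_{j-1},c_{j-1})$. Thus all $d_j$ equal some $d$, which can be any number from $2$ to $b^m-1$. The $c_j$ run through $d,d-1,\dots,1,d,\dots$, so $c_t=1$ if and only if $d$ divides $t$.
\end{proof}

\paragraph{Binary encoding.}
Our machines write letters of a finite alphabet $\Theta$. A letter is an item, possibly with some extra components. We represent it by bits $\beta_1,\dots,\beta_e$, and call $\beta_1$ and $\beta_2$ its \emph{marks}. On the tape it occupies a \emph{field}
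\[
  11\,0\beta_1\,0\beta_2\cdots0\beta_e\,0\cdots0 .
\]
The final run of zeros is nonempty and may be made as long as we wish. We choose it so that the field length $E$ is a power of two. In a sequence of fields, the factor $11$ occurs exactly at the beginning of each field.

In each construction, $\Theta$ and $E$ are fixed first, and $m$ then tends to infinity. \emph{Constant} means independent of $m$. The following operations are deterministic.
\begin{enumerate}
\item[(E1)] With a constant number of states, a machine can test whether its head is on the first cell of a field. If so, it can read that field and return, or go to the next field.
\item[(E2)] For a fixed regular language over $\Theta$, one sweep with a constant number of states checks that the tape encodes a word of that language.
\item[(E3)] On a sequence of fields, one sweep with $6p$ states checks that a given mark is set exactly in the fields whose index is a multiple of $p$.
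\end{enumerate}
For (E3), count the occurrences of $11$ modulo $p$. For each residue, two states search for $11$ and four more read the next four cells. It matters below that the factor $6$ does not depend on $\Theta$.

\paragraph{Lower bounds.}
The next proof uses the fooling set of~\cite{GPT25a}, scaled by $B$.

\begin{lemma}\label{lem:lower}
As $K\to\infty$, uniformly in $B$:
\begin{enumerate}
\item every 1DFA for $\M_{B,K}$, and every 1NFA for its complement, has at least $2^{K^{1-o(1)}}$ states;
\item every 1NFA or 2NFA for $\M_{B,K}$ has at least $K^{2-o(1)}$ states;
\item every D1-LA for $\M_{B,K}$ has at least $K^{1-o(1)}$ states.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the set of primes up to $K$, so that $|P|=K^{1-o(1)}$. For $X\subseteq P$, let $x_X$ and $y_X$ be the products of the elements of $X$ and of $P\setminus X$. No prime of $P$ divides $x_X+y_X$, so $a^{Bx_X}a^{By_X}$ is in the complement. A prime in $X\setminus Y$ divides $x_X+y_Y$, so $a^{Bx_X}a^{By_Y}\in\M_{B,K}$ whenever $X\not\subseteq Y$.

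In a 1NFA for the complement, fix an accepting run on each $a^{Bx_X}a^{By_X}$ and take its state after $Bx_X$ letters. By the above, these $2^{|P|}$ states are distinct. A 1DFA for $\M_{B,K}$ gives a 1DFA of the same size for the complement, so the first item follows. The others follow from it by Facts~\ref{f:chr} and~\ref{f:pp}.
\end{proof}

\section{The gap from 2DFA+cgs and 2NFA+cgs to finite automata}\label{sec:cg}

We begin with the upper bound. The deterministic case is due to Geffert and Okhotin~\cite{GO13}, in a slightly sharper form. The argument follows them and Kapoutsis~\cite{Kap05}.

\begin{proposition}\label{prop:cgupper}
A unary $n$-state 2NFA+cg with annotation alphabet $\Gamma$ has an equivalent 1NFA with $|\Gamma|3^n+1$ states. For a 2DFA+cg, $|\Gamma|2^n+1$ states suffice.
\end{proposition}
\begin{proof}
Take the configuration graph on an annotation $\gamma_1\cdots\gamma_\ell$. Add a source with an edge to $(q_0,1)$, and a sink with an edge from each accepting configuration. Call a set of edges a \emph{flow} if one of its edges leaves the source, one enters the sink, and every other vertex has equal in- and out-degree. A flow exists if and only if the annotation is accepted. In that case a simple accepting path is one.

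Given a flow, let $e_j(q)$ be the number of its edges from $(q,j)$ to layer $j+1$, minus the number from layer $j+1$ to $(q,j)$. After $j\ge1$ letters, the 1NFA stores a guess for $(\gamma_j,e_j)$. It may move to $(\gamma_{j+1},e_{j+1})$ if some set of edges between layers $j$ and $j+1$ has net outflow $e_j$ at layer $j$ and net inflow $e_{j+1}$ at layer $j+1$. This depends only on the two guesses. In the same way, the transitions from the initial state account for the source and layer $0$, and the final states account for the sink and layer $\ell+1$. The initial state is final if the empty word is accepted. The edge sets chosen along an accepting run form a flow.

For a simple path, $e_j\in\{-1,0,1\}^Q$, so only these vectors are needed. Moreover, $e_j(q)=1$ means that the path leaves $(q,j)$ to the right, and $e_j(q)=-1$ means that it leaves to the left. For a 2DFA, the sign is therefore determined by $q$ and $\gamma_j$.
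\end{proof}

\subsection{Comparators}

To match this bound we must test the delay condition with almost no waste of states. We use an exchange of messages between two distant fields.

Let $z$ and $z'$ be sequences of the same length $2h$, each made of distinct elements of $[r]$. In their \emph{dialogue}, a \emph{caller} holds $z$ and a \emph{responder} holds $z'$. The caller first sends $z_1$. On receiving $z'_{2j-1}$, the responder replies $z'_{2j}$. On receiving $z_{2j}$, the caller sends $z_{2j+1}$ if $j<h$, and the dialogue \emph{succeeds} if $j=h$. Any other message stops the dialogue without success.

\begin{definition}
A \emph{comparator of width $r$} is a set $Z$ of such sequences, all of one length, in which the dialogue of $z$ and $z'$ succeeds only if $z=z'$. It is \emph{oriented} if no element occurs at an odd position in one sequence and at an even position in another.
\end{definition}

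Note that the dialogue of $z$ with itself always succeeds. The first half of the next proof uses the ordering of~\cite{Kap05,MO22}. The second half adds a checksum in the manner of Berger codes~\cite{Ber61}.

\begin{lemma}\label{lem:comp}
For a sequence of widths $r\to\infty$, there are comparators of size $3^{(1-o(1))r}$. The same holds for oriented comparators with size $2^{(1-o(1))r}$.
\end{lemma}
\begin{proof}
A \emph{basic} sequence is $(x_1,y_1,\dots,x_k,y_k)$ with distinct entries, $x_1<\dots<x_k$, and $y_1<\dots<y_k$. In the general case, take entries in $[3k]$. This gives $D=(3k)!/k!^3=3^{3k}/k^{O(1)}$ sequences. In the oriented case, take the $x_j$ in $[2k]$ and the $y_j$ in $[4k]\setminus[2k]$. This gives $D=\binom{2k}{k}^2=2^{4k}/k^{O(1)}$ sequences. Rank them from $1$ to $D$ by the lexicographic order of $(x_1,-y_1,\dots,x_k,-y_k)$.

Suppose that the dialogue of basic sequences $z\ne z'$ succeeds, and consider their first difference. If it is $x_j\ne x'_j$, the caller sends $x_j$. This must be some $x'_i$, necessarily with $i>j$, so $x_j>x'_j$. If it is $y_j\ne y'_j$, the responder sends $y'_j$, and likewise $y'_j>y_j$. In both cases $z$ has larger rank than $z'$.

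Now concatenate $k$ basic sequences, written over $k$ disjoint copies of the ground set. Keep only the concatenations whose sum of ranks has the most frequent value. At least $D^k/(kD)$ remain, and the width is $3k^2$ or $4k^2$, so the sizes are as claimed. A dialogue leaves one copy only by succeeding in it, and then starts the next copy from the beginning. Overall success thus implies that each of the caller's $k$ ranks is at least the responder's. The sums are equal, so all ranks are equal.
\end{proof}

\subsection{Small machines for countdown sequences}

\begin{lemma}\label{lem:cgmachine}
Let $Z$ be a comparator of width $r$, and let $b\ge2$ satisfy $b^2\le|Z|$. There are constants $E$ and $C$ such that, for every odd $m\ge3$, the language $\M_{Em,\,b^m-1}$ is recognized by a 2NFA+cg with two annotation symbols and at most $(r+6)m+C$ states. If $Z$ is oriented, the machine is a 2DFA+cg.
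\end{lemma}
\begin{proof}
Let $\Theta$ be the set of items, with $f$ as the first mark. By Lemma~\ref{lem:lengths}, it suffices to recognize the encodings of the words of $\Count_{b,m}$. The machine checks membership in $\Step_b$ by (E2), and the ruler condition by (E3). This takes $6m$ states plus a constant.

Assign distinct sequences of $Z$ to the digits. The machine visits the fields $i$ with $u_i\ne\bot$, that is, with $i>m$, from left to right. For each one it runs the dialogue in which field $i$ is the caller and holds $u_i$, while field $i-m$ is the responder and holds $v_{i-m}$. A successful dialogue ends at field $i$, so $i$ need not be stored. It remains to explain how a message $x\in[r]$ travels.

The first cells of the two fields are at distance $mE$. Call them the \emph{ends}. Call \emph{checkpoints} the cells between them, ends included, whose distance from the ends is a multiple of $m$. Since $m$ and $E$ are coprime, the ends are the only checkpoints that begin a field.

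Between checkpoints the machine is in a state $(x,c)$, where $1\le c<m$ is the distance to the nearest checkpoint on the left. It ignores the tape and moves right or left, increasing or decreasing $c$. When $c$ would become $0$ or $m$, the head is on a checkpoint. A routine of constant size then takes over, knowing $x$ and the direction of the last move. By (E1), it tests whether a field begins there.
\begin{itemize}
\item If not, the journey resumes, to the right in state $(x,1)$ or to the left in state $(x,m-1)$.
\item If so, the head is at the responder when the last move was to the left, and at the caller otherwise. The routine reads the relevant digit and acts as the dialogue prescribes. It blocks if $x$ is not a message that this party answers.
\end{itemize}

A message can always reach the opposite end. It may instead return to its sender. The computation then blocks, because the entries of a sequence are distinct, so no party answers a message that it can send. Hence the machine can pass field $i$ if and only if the dialogue succeeds, that is, $u_i=v_{i-m}$.

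If $Z$ is oriented, $x$ determines the direction of travel. Allowing only that direction makes the machine deterministic. In both cases there are $r(m-1)$ travelling states.
\end{proof}

\begin{theorem}\label{thm:cg}
Consider unary $n$-state sources with at most $g(n)$ annotation symbols, where $2\le g(n)\le2^{o(n)}$. Put $\beta=2$ for 2DFA+cgs and $\beta=3$ for 2NFA+cgs.
\begin{enumerate}
\item For all large $n$, such a source with two annotation symbols recognizes some $\M_{B,K}$ with $K\ge\beta^{(1/2-o(1))n}$.
\item Simulation by 1NFAs or by 2NFAs costs $\beta^{(1+o(1))n}$ states.
\item Simulation by 1DFAs costs $2^{\beta^{(1/2+o(1))n}}$ states.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a comparator from Lemma~\ref{lem:comp} and let $b=\lfloor\sqrt{|Z|}\rfloor$. Apply Lemma~\ref{lem:cgmachine} with the largest odd $m$ such that $(r+6)m+C\le n$. As $n\to\infty$, this gives
\[
  \log K=\frac{\log b}{r+6}\,n-O(1).
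\]
The coefficient tends to $\frac12\log\beta$ as $r\to\infty$, which proves the first item. The lower bounds follow by Lemma~\ref{lem:lower}. The upper bounds follow from Proposition~\ref{prop:cgupper} and Fact~\ref{f:chr}.
\end{proof}

\section{The gap from 1-LAs to finite automata}\label{sec:la}

\subsection{The upper bound}

The simulation of~\cite{PP14} extends Shepherdson's~\cite{She59}. It stores a binary relation on states, which takes $n^2$ bits. This relation is the product of a preorder, which takes only about $n^2/4$ bits, and a set of rightward moves from a single cell. We show that, at regularly occurring cells, very few of these moves are needed.

\begin{proposition}\label{prop:laupper}
Every unary $n$-state 1-LA, whatever its work alphabet, has an equivalent 1NFA with $2^{(1/4+o(1))n^2}$ states.
\end{proposition}
\begin{proof}
Let $\A$ be the 1-LA. For $T\subseteq Q^2$, let $\A[T]$ be $\A$ with its moves on $\lend$ replaced by the rightward moves from $p$ to $q$ for $(p,q)\in T$. Thus $\A=\A[T_0]$ for some $T_0$. A \emph{summary} is a pair $(q,T)$.

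For $k\ge1$, write $(q,T)\xrightarrow{k}(q',T')$ if some word $w\in\Gamma^k$ has both of the following properties.
\begin{itemize}
\item Started in $q$ on cell $1$ of a fresh tape, $\A[T]$ can write $w$ and first reach cell $k+1$ in state $q'$.
\item For each $(p,p')\in T'$, if $\A[T]$ is started in $p$ on the last cell of $\lend w$, then it can leave $\lend w$ to the right in state $p'$.
\end{itemize}
Say that $(q,T)$ \emph{accepts} $k$ if $\A[T]$, started in $q$, accepts $a^k$. If $\eta\xrightarrow{j}\eta'$ and $\eta'$ accepts $k$, then $\eta$ accepts $j+k$. Indeed, each move on $\lend$ can be replaced by the corresponding excursion into $\lend w$.

\emph{The 1NFA.} Let $t=\lceil n^{2/3}\rceil$, and let $c$ be a sufficiently large absolute constant. Let $\mathcal H$ consist of $(q_0,T_0)$ and of all summaries $(q,PR)$ in which $P$ is a preorder on $Q$ and $R\subseteq Q^2$ has at most $cn^{5/3}$ pairs. There are $2^{O(n^{5/3}\log n)}$ choices for $R$. By Fact~\ref{f:kr}, $|\mathcal H|\le2^{(1/4+o(1))n^2}$.

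The 1NFA has states $(\eta,k)$ with $\eta\in\mathcal H$ and $0\le k<2t$, and starts in $((q_0,T_0),0)$. From $(\eta,k)$ it may go to $(\eta,k+1)$ if $k+1<2t$, and to $(\eta',0)$ if $\eta\xrightarrow{k+1}\eta'$. The state $(\eta,k)$ is final if $\eta$ accepts $k$. By the observation above, the 1NFA accepts only words accepted by $\A$.

\emph{A minimal subgraph.} Conversely, fix an accepting computation of $\A$ on $a^\ell$. Let $G$ be the configuration graph of its final tape, and let $q_j$ be the state in which it first reaches cell $j+1$. For $1\le j\le\ell$, the computation follows a path $\pi_j$ of $G$ from the configuration after the $j$-th writing move to $(q_j,j+1)$. This path starts in layer $j-1$ or $j+1$, and may have length zero. A last path $\pi_{\ell+1}$ leads from $(q_\ell,\ell+1)$ to an accepting configuration.

A \emph{substitute} for $\pi_j$ is a path of $G$ with the same endpoints, all of whose vertices except possibly the last lie in layers at most $j$. Each $\pi_j$ is its own substitute. Replacing the $\pi_j$ by substitutes gives an accepting computation with the same writing moves. Let $H$ be a subgraph of $G$, with an inclusion-minimal edge set, that contains a substitute for every $\pi_j$.

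\emph{Windows of $H$ are sparse.} Let $1\le i\le\ell+1-t$, and let $W$ be the set of edges of $H$ with both endpoints in layers $i,\dots,i+t$. Apply Fact~\ref{f:ab} to $W$, with $S$ the union of layers $i$ and $i+t$. We get $O(tn+\sqrt t\,n^2)$ edges of $W$ that preserve its reachability relation on $S$. For each $j$ with $i\le j\le i+t$, choose a simple substitute for $\pi_j$ in $H$, and add its edges that lie in $W$. There are at most $(t+1)n$ of them for each $j$. Call the resulting set $W'$.

After deleting $W\setminus W'$ from $H$, every $\pi_j$ still has a substitute.
\begin{itemize}
\item If $j<i$, a substitute uses no edge of $W$.
\item If $i\le j\le i+t$, the chosen substitute survives.
\item If $j>i+t$, both endpoints lie in layers at least $i+t$. So every maximal run of edges of $W$ in a substitute begins and ends in $S$. It can be rerouted through $W'$, within layers below $j$.
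\end{itemize}
By minimality $W=W'$, and hence $|W|=O(\sqrt t\,n^2+t^2n)=O(n^{7/3})$. Therefore, for some $j$ with $i\le j<i+t$, at most $cn^{5/3}$ edges of $H$ join layers $j$ and $j+1$. Call such a $j$ a \emph{cut}. We have shown that any $t$ consecutive integers in $[\ell]$ include a cut.

\emph{An accepting run.} For a cut $j$, let $P_j$ be the reachability relation on layer $j$ in the restriction of $H$ to layers at most $j$. It is a preorder. Let $R_j$ be the set of pairs of states given by the edges of $H$ from layer $j$ to layer $j+1$. Then $\eta_j=(q_j,P_jR_j)$ belongs to $\mathcal H$. Treat $0$ as a cut too, with $\eta_0=(q_0,T_0)$.

Consider a path of $H$ that starts in layer $j$ and stops on first reaching layer $j+1$. Its first and last states form a pair of the relation in $\eta_j$. So these excursions can be contracted to moves on $\lend$, both in the substitutes and in the paths that define later summaries. This shows that $\eta_j\xrightarrow{j'-j}\eta_{j'}$ for all cuts $j<j'$, and that $\eta_j$ accepts $\ell-j$. Consecutive cuts are at most $t$ apart, and the last one exceeds $\ell-t$. Hence the 1NFA accepts $a^\ell$.
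\end{proof}

\subsection{A small 1-LA for countdown sequences}

A 1-LA has a resource that common guess lacks: it can always find the first fresh cell again. It can thus make many independent round trips from that cell. We count modulo $p$ on the way out and modulo $q$ on the way back, which locates a field at distance of order $pq$. Colours on the tape stop the outward trip from going too far. If a message $x$ goes out and a message $y$ comes back, the trip tests one of the $r^2$ bits of a relation on $[r]$.

\begin{lemma}\label{lem:lamachine}
Let $r\ge2$ be even, and let $b=\big\lfloor\binom{r^2}{r^2/2}^{1/2}\big\rfloor$. There are constants $E$ and $C$ such that the following holds for every odd $p\ge E$, with $q=rp+1$ and $m=rpq$. The language $\M_{Em,\,b^m-1}$ is recognized by a 1-LA with work alphabet $\{a,0,1\}$ and at most $2(r+2)^2p+C$ states.
\end{lemma}
\begin{proof}
Assign to the digits $\lambda$ distinct sets $S_\lambda\subseteq[r]^2$ of size $r^2/2$, and put $S_\bot=\emptyset$. For digits, $S_\lambda\subseteq S_\mu$ holds only if $\lambda=\mu$.

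A letter of $\Theta$ consists of an item, two marks, and a \emph{colour} in $\mathbb Z_{r+2}$. We let each field end with at least $r^2+1$ zeros. Its last $r^2$ cells are its \emph{test cells}, one for each pair $(x,y)\in[r]^2$. Since $E$ is a power of two, the numbers $p$, $q$, $E$ are pairwise coprime. Also $q>E$.

Group the fields into \emph{segments} of $pq$ fields, numbered from $1$. A tape is \emph{well formed} if:
\begin{itemize}
\item the first mark is set exactly in every $p$-th field, and the second exactly in every $q$-th field;
\item the colour of each field is the number of its segment modulo $r+2$;
\item the items form a word of $\Step_b$ that satisfies the ruler condition for $m$.
\end{itemize}
If the marks are right, segments end exactly where both marks are set, and blocks must end at every $r$-th such place. So the last two conditions are checked by (E2). With (E3), well-formedness is checked with $6(p+q)$ states plus a constant.

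The machine writes one field after another, guessing their letters. It blocks if the input ends inside a field. When the input is exhausted, it accepts if the tape is well formed. The delay condition is tested during the writing, as follows.

Suppose that the next fresh cell is the test cell for $(x,y)$ in field $i$. If $(x,y)\notin S_{u_i}$, the machine just writes $0$ there. Otherwise, before visiting that cell, it makes a round trip.

\smallskip\noindent\textbf{Stage 1.}
It goes to the first cell of field $i$, and computes $g$, the colour of this field minus $r$. It then moves left in states $(x,g,c)$, where $c$ counts the moves modulo $p$. Each time $c$ returns to $0$, it uses (E1) to test whether a field $j$ begins there, and if so it \emph{inspects} that field.
\begin{itemize}
\item If the colour is $g-1$, it blocks.
\item If the colour is $g$, it may choose $y'$ with $(x,y')\in S_{v_j}$ and go to Stage~2.
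\end{itemize}
In all other cases it continues to the left. It blocks on $\lend$.

\smallskip\noindent\textbf{Stage 2.}
From the first cell of field $j$ it moves right in states $(y',c)$, where $c$ counts the moves modulo $q$. On reaching the first fresh cell, it blocks if $c\ge E$, and otherwise writes $0$. The pair $(y',c)$ now has a constant number of possible values. Keeping it, the machine walks back to the nearest factor $11$. This tells it the offset $o<E$ of the test cell from the first cell of field $i$, and hence the pair $(x,y)$. It blocks unless $c=o$ and $y'=y$. It then rereads the letter of field $i$ and resumes writing.

\smallskip
Suppose that the tape being written is well formed, as it must be in any accepting computation. A trip starts only if $u_i\neq\bot$, so field $i$ lies in a segment $\sigma>r$. In Stage~1, the inspected fields are those with $p\mid(i-j)E$, that is, with $p\mid i-j$. In particular, the head cannot cross a segment without an inspection.

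The $r+2$ segment numbers $\sigma,\sigma-1,\dots,\sigma-r-1$ have distinct colours, and the last two have colours $g$ and $g-1$. The head is thus stopped in segment $\sigma-r-1$, or by $\lend$ if $\sigma=r+1$. So Stage~2 can begin exactly at the fields $j$ of segment $\sigma-r$ with $p\mid i-j$.

At the end of Stage~2 we have $c\equiv(i-j)E+o\pmod q$, so $c=o$ if and only if $q\mid i-j$. The only $j$ in segment $\sigma-r$ with $pq\mid i-j$ is $j=i-m$. Hence the trip can succeed if and only if $(x,y)\in S_{v_{i-m}}$. All trips of field $i$ can succeed if and only if $S_{u_i}\subseteq S_{v_{i-m}}$, that is, $u_i=v_{i-m}$.

It follows that the machine accepts exactly when it writes a word of $\Count_{b,m}$ with the correct marks and colours. Lemma~\ref{lem:lengths} identifies its language. Up to an additive constant, its number of states is
\[
  r(r+2)p+rq+6(p+q)=(2r^2+8r+6)p+r+6 .\qedhere
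\]
\end{proof}

\begin{theorem}\label{thm:main}
Consider unary $n$-state 1-LAs.
\begin{enumerate}
\item For all large $n$, one of them, with work alphabet $\{a,0,1\}$, recognizes some $\M_{B,K}$ with $K\ge2^{(1/8-o(1))n^2}$.
\item Simulation by 1NFAs or by 2NFAs costs $2^{(1/4+o(1))n^2}$ states.
\item Simulation by 1DFAs costs $2^{2^{(1/8+o(1))n^2}}$ states.
\end{enumerate}
The costs are the same whether the work alphabet is $\{a,0,1\}$ or unrestricted.
\end{theorem}
\begin{proof}
Fix $r$, and apply Lemma~\ref{lem:lamachine} with the largest odd $p$ such that $2(r+2)^2p+C\le n$. Since $m\ge r^2p^2$, as $n\to\infty$ we get
\[
  \log K\ \ge\ m\log b-1\ \ge\ \frac{r^2\log b}{4(r+2)^4}\,n^2-O(n).
\]
We have $\log b=r^2/2-O(\log r)$, so the coefficient of $n^2$ tends to $1/8$ as $r\to\infty$. This proves the first item. The lower bounds follow by Lemma~\ref{lem:lower}. The upper bounds follow from Proposition~\ref{prop:laupper} and Fact~\ref{f:chr}.
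\end{proof}

\section{Determinizing 1-LAs}\label{sec:det}

\subsection{Arbitrary input alphabets}

As in~\cite{GP19,GPT25b}, we store Shepherdson tables along the tape. Each table is then obtained from the previous one by a reachability test in a small graph, which Savitch's algorithm~\cite{Sav70} performs deterministically. That algorithm decides reachability in a graph with $\nu$ vertices using $O(\log^2\nu)$ bits of memory, given a way to test for an edge.

\begin{proposition}\label{prop:savitch}
Every $N$-state 2NFA over $\Sigma$ has an equivalent D1-LA with $N^{O(\log N)}$ states and work alphabet $\Sigma\cup(\Sigma\times\{0,1\})$. The bound does not depend on $\Sigma$.
\end{proposition}
\begin{proof}
Add a non-final state $\iota$ that walks left to $\lend$ and then moves right into $q_0$. Let $B=(N+1)^2$. Let $T_j$ be the set of pairs $(p,q)$ such that, from state $p$ on cell $j$, the 2NFA can first reach cell $j+1$ in state $q$. For each multiple $j$ of $B$, the D1-LA writes the $B$ bits of $T_j$ in the block of cells $j+1,\dots,j+B$, next to the input letters. The table $T_0$ is part of its finite control.

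Suppose that this block is complete. Form a graph on layers $j,\dots,j+B+1$. The edges out of layer $j$ lead to layer $j+1$ and are given by $T_j$. The edges out of layers $j+1,\dots,j+B$ are the moves of the 2NFA. Then $(p,q)\in T_{j+B}$ if and only if $(q,j+B+1)$ is reachable from $(p,j+B)$.

This graph has $O(N^3)$ vertices. An edge is tested by reading one cell of the complete block. Before visiting each cell of the next block, the D1-LA computes the bit to be written there by Savitch's algorithm. It keeps in its finite control the memory of the algorithm, the index of the bit, and its position relative to the complete block. This is $O(\log^2N)$ bits in all.

On reaching $\rend$, it forms the same kind of graph from the last complete block and all later cells, including the endmarker. If no block is complete, it uses $j=0$ and its own copy of $T_0$. It accepts if an accepting configuration is reachable from $(\iota,j)$.
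\end{proof}

\begin{theorem}\label{thm:det}
Over any input alphabet $\Sigma$, every $n$-state 1-LA has an equivalent D1-LA with $2^{O(n^4)}$ states and $3|\Sigma|$ work symbols.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:savitch} to the 1NFA of Fact~\ref{f:pp}, which has at most $n2^{n^2}$ states.
\end{proof}

If $\mathsf L=\mathsf{NL}$, the reachability tests need only $O(\log N)$ bits, and the same proof gives $2^{O(n^2)}$ states. This justifies the remark made in the introduction.

\subsection{Unary inputs}

On unary inputs a D1-LA can be much smaller than the 1NFA it simulates. A transition depends on both a state and a tape symbol, so $\sqrt N$ of each suffice to address a table with $N$ entries. The decomposition into cycles used below is in the spirit of~\cite{Chr86,PRS97}.

\begin{proposition}\label{prop:sqrt}
For every unary $N$-state 1NFA, both its language and the complement are recognized by D1-LAs with $\sqrt N(\log N)^{O(1)}$ states and work symbols.
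\end{proposition}
\begin{proof}
Assume that $N$ is large, and view the language as a set $L$ of integers. Choose a maximal family of vertex-disjoint simple cycles in the transition graph, and let $D$ be the set of their lengths. The elements of $D$ sum to at most $N$, so $|D|\le\sqrt{2N}$.

For $d\in D$, let $L_d$ be the set of lengths of accepting paths that meet a cycle of length $d$ in the family. It is closed under adding $d$. Put $L_0=L\cap[0,N)$. A path of length at least $N$ contains a cycle, and so meets the family. Hence $L=L_0\cup\bigcup_{d\in D}L_d$.

If $L_d$ meets a residue class modulo $d$, it does so below $2Nd$. To see this, take a shortest path in the product of the 1NFA with a counter modulo $d$ and a bit recording whether such a cycle has been met. Let $\theta_d(x)$ be the least $k\ge0$ with $kd+x\in L_d$. It is at most $2N$ if it exists, and we set $\theta_d(x)=2N+1$ otherwise. Let $\theta_0$ be the characteristic function of $L_0$. Put $\mu_d=d$ for $d\in D$, and $\mu_0=N$. For all $k,x\ge0$,
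\begin{equation}\label{eq:test}
  k\mu_d+x\in L_d\iff
  \begin{cases}
    \min(k,2N)\ge\theta_d(x)&\text{if }d\in D,\\
    k=0\text{ and }\theta_0(x)=1&\text{if }d=0.
  \end{cases}
\end{equation}

\emph{The tape.} It is divided into blocks of $B$ cells, numbered from $0$. A block consists of one \emph{record} for each $d\in D\cup\{0\}$. A record has seven binary numbers of $3\lceil\log N\rceil$ bits each, and two more cells. So $B=O(\sqrt N\log N)$. Flags on the cells indicate the end of a block and the record for $d=0$.

Concatenate the lists $\theta_d(0),\dots,\theta_d(\mu_d+2B-1)$ into one array $A$, and let $\alpha_d$ be the address where the list for $d$ starts. The array has $O(N\log N)$ entries. In block $j$, the record for $d$ holds the four fixed numbers $\mu_d$, $\lfloor B/\mu_d\rfloor$, $B\bmod\mu_d$, $\alpha_d$, and the three numbers
\[
  \rho=jB\bmod\mu_d,\qquad k=\min(\lfloor jB/\mu_d\rfloor,2N),\qquad \alpha_d+\rho .
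\]
Let $s$ be the least power of two with $s\ge\sqrt N$, and write $\alpha_d+\rho=hs+l$ with $0\le l<s$. The last two cells hold $h$ and $l$, each as a single symbol. Both are $O(\sqrt N\log N)$.

\emph{Writing.} Block $0$ is written from the finite control, which also decides the inputs shorter than $B$. Each later record is obtained from the record $B$ cells earlier by a bounded number of additions, subtractions, and comparisons. Any one bit of the result can be computed with $O(\log\log N)$ bits of memory. The machine also needs its offset in the current record, and a counter up to $2B$ to move between the two records. Flags are copied in the same way. The symbols $h$ and $l$ are assembled from the bits of $\alpha_d+\rho$ just written, which lie within $O(\log N)$ cells.

\emph{Deciding.} Let the input have length $\ell\ge B$, and let $j$ be the last complete block. Then $\ell=jB+o$ with $B\le o<2B$. The machine finds $o$ by walking left from $\rend$ to the end of block $j$. It then processes the records of that block one at a time.

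By~\eqref{eq:test}, whether $\ell\in L_d$ is determined by $k$ and by
\[
  \theta_d(\rho+o)=A[\,hs+(l+o)\,].
\]
The machine reads $l$ and replaces $o$ by $l+o$ in its finite control. When it scans the cell holding $h$, its transition function can then supply any requested bit of this entry. It evaluates~\eqref{eq:test} bit by bit, and restores $o$ by reading $l$ again. After the last record it knows whether $\ell\in L$, and goes to $\rend$ to accept or reject.

At all times the finite control holds one number of magnitude $O(\sqrt N\log N)$ and $O(\log\log N)$ further bits. The machine always halts, so exchanging the two outcomes gives the complement.
\end{proof}

\begin{theorem}\label{thm:unarydet}
Simulating unary $n$-state 1-LAs by D1-LAs costs $2^{(1/8+o(1))n^2}$ states. For the sources of Theorem~\ref{thm:cg}, the cost is $\beta^{(1/2+o(1))n}$.
\end{theorem}
\begin{proof}
For the upper bounds, apply Proposition~\ref{prop:sqrt} to the 1NFAs of Propositions~\ref{prop:laupper} and~\ref{prop:cgupper}. For the lower bounds, apply the third item of Lemma~\ref{lem:lower} to the witnesses of Theorems~\ref{thm:main} and~\ref{thm:cg}.
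\end{proof}

\section{Complement of $\M_{B,K}$}\label{sec:compl}

The same witnesses close the gap between the lower bound $2^{\Omega(n)}$ of~\cite{GPT25a} and the upper bound $2^{O(n^2)}$ of~\cite{GPT25b}.

\begin{theorem}\label{thm:compl}
Over any fixed input alphabet, complementing $n$-state 1-LAs by 1-LAs costs $2^{\Theta(n^2)}$ states. In the unary case, the cost lies between $2^{(1/16-o(1))n^2}$ and $2^{(1/8+o(1))n^2}$.
\end{theorem}
\begin{proof}
Take the witness $\M_{B,K}$ of Theorem~\ref{thm:main}, and suppose that an $s$-state 1-LA recognizes its complement. Fact~\ref{f:pp} and Lemma~\ref{lem:lower} give $s2^{s^2}\ge2^{K^{1-o(1)}}$. Hence $s\ge K^{1/2-o(1)}\ge2^{(1/16-o(1))n^2}$. This bound extends to larger alphabets by restricting the input to one letter.

The unary upper bound follows from Propositions~\ref{prop:laupper} and~\ref{prop:sqrt}. For general alphabets, \cite{GPT25b} complements every $N$-state 1NFA by a 1-LA with $O(N^7)$ states, which gives $2^{O(n^2)}$ by Fact~\ref{f:pp}.
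\end{proof}

\end{document}
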